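\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Fourier type and Kreiss bounded operators]
{Fourier type determines the power growth of strongly Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

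\begin{abstract}
Let $X$ be any Banach space and let $p_X$ be the supremum of its Fourier
types. We prove that the optimal exponent of power growth for strongly
Kreiss bounded operators on $\ell^2(X)$ is
\[
\frac1{p_X}-\frac12.
\]
Under the ordinary Kreiss condition, the optimal exponent tends to twice
this number as the Kreiss constant decreases to $1$. We also show that
logarithmic growth on $\ell^2(X)$ characterizes Hilbert spaces and that,
for positive operators on $\ell^p(E)$, it characterizes $L^p$-spaces
among Banach lattices $E$. The last statement is a converse to a recent
theorem of Arnold. The upper bounds come from a bootstrap for the
resolvent in which Cauchy's formula replaces the UMD property. The lower
bounds come from a cascade of damped shifts which amplifies the failure
of Plancherel's theorem at many scales.
\end{abstract}

\maketitle


\section{Introduction}

Let $X\neq\{0\}$ be a complex Banach space and let $T\in B(X)$ have its
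spectrum in the closed unit disc. Put
\[
C_K(T):=\sup_{\abs\lambda>1}(\abs\lambda-1)\norm{(\lambda I-T)^{-1}},
\qquad
C_{SK}(T):=\sup_{\abs\lambda>1,\ n\geq1}
(\abs\lambda-1)^n\norm{(\lambda I-T)^{-n}}.
\]
The operator $T$ is \emph{Kreiss bounded} when the first quantity is
finite, and \emph{strongly Kreiss bounded} when the second one is. It is
classical (see \cite{Nevanlinna}) that
\begin{equation}\label{eqSK}
C_{SK}(T)=\sup_{z\in\C}e^{-\abs z}\norm{e^{zT}}.
\end{equation}

Without any assumption on $X$, the two conditions give
$\norm{T^N}=O(N)$ and $\norm{T^N}=O(\sqrt N)$ respectively, and nothing
better; see \cite{LN}. The geometry of $X$ can improve these bounds
considerably. For strongly Kreiss bounded operators, Cohen, Cuny, Eisner
and Lin \cite[Theorem 4.5]{CCEL} obtained
\begin{equation}\label{eqLog}
\norm{T^N}=O\bigl((\log(N+1))^\kappa\bigr)
\quad\text{for some }\kappa>0
\end{equation}
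on Hilbert spaces. Arnold and Cuny \cite{AC} found the optimal exponent
$\abs{1/2-1/p}$ on $L^p$, and Arnold \cite{ArnoldPos} recently showed
that \eqref{eqLog} holds for positive operators on $L^p$, $1<p<\infty$.

The most general estimate in the literature is due to Deng, Lorist and
Veraar \cite[Theorem 1.1]{DLV}. It bounds $\norm{T^N}$ in terms of upper
and lower estimates for decompositions of $X$-valued functions along
frequency intervals. It requires $X$ to be a UMD space, and it does not
identify the optimal exponent for a given space.

For Kreiss bounded operators, every exponent below $1$ occurs already on
Hilbert spaces \cite{BM}, while on UMD spaces each such operator
satisfies $\norm{T^N}=O(N^{1-\varepsilon})$ with $\varepsilon>0$
depending on $X$ and $C_K(T)$ \cite{ArnoldGap}. Matrices whose Kreiss
constant is close to $1$ were studied by Chalmoukis, Tsikalas and
Yakubovich \cite{CTY}.

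In this paper we identify the geometric parameter behind these results.
The space $X$ has \emph{Fourier type} $p\in[1,2]$ if
\[
\Bigl\|\sum_kz^kx_k\Bigr\|_{L^{p'}(\T;X)}
\leq C\Bigl(\sum_k\norm{x_k}^p\Bigr)^{1/p}
\]
for all finitely supported sequences in $X$. Let $p_X$ be the supremum of
these $p$. Our examples act on $\ell^2(X)$, which has the same Fourier
types as $X$.

\begin{thm}\label{thmMain}
Let $X$ be a Banach space.
\begin{enumerate}[(i)]
\item If $X$ has Fourier type $p$ and $T\in B(X)$ is strongly Kreiss
bounded, then there are $C,\kappa>0$, depending only on $X$, $p$ and
$C_{SK}(T)$, such that
\[
\norm{T^N}\leq CN^{\frac1p-\frac12}\bigl(\log(N+1)\bigr)^\kappa,
\qquad N\geq1.
\]
\item For every $K>1$ there are $c>0$ and $T\in B(\ell^2(X))$ with
$C_{SK}(T)\leq K$ and
\[
\norm{T^N}\geq cN^{\frac1{p_X}-\frac12},\qquad N\geq1.
\]
\end{enumerate}
\end{thm}

The same parameter governs the ordinary Kreiss condition with a small
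constant, but the exponent doubles.

\begin{thm}\label{thmKreiss}
Let $X$ be a Banach space.
\begin{enumerate}[(i)]
\item For every $\delta>0$ there is $K>1$ such that every $T\in B(X)$
with $C_K(T)\leq K$ satisfies
$\norm{T^N}=O\bigl(N^{\frac2{p_X}-1+\delta}\bigr)$.
\item For every $K>1$ there are $c>0$ and $T\in B(\ell^2(X))$ with
$C_K(T)\leq K$ and $\norm{T^N}\geq cN^{\frac2{p_X}-1}$ for all $N\geq1$.
\end{enumerate}
\end{thm}

Next we show that the logarithmic bounds of \cite{CCEL} and
\cite{ArnoldPos} characterize the spaces for which they were proved.
This does not follow from Theorem \ref{thmMain}, since many
non-Hilbertian spaces have $p_X=2$.

\begin{thm}\label{thmChar}
\leavevmode
\begin{enumerate}[(i)]
\item Every strongly Kreiss bounded operator on $\ell^2(X)$ satisfies
\eqref{eqLog} if and only if $X$ is isomorphic to a Hilbert space.
\item Let $E$ be a Banach lattice and $1<p<\infty$. Every positive
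strongly Kreiss bounded operator on $\ell^p(E)$ satisfies \eqref{eqLog}
if and only if $E$ is lattice isomorphic to an $L^p$-space.
\end{enumerate}
\end{thm}

Theorems \ref{thmMain} and \ref{thmChar}(i) rest on a two-sided estimate
which also sees subpolynomial growth. Let $\varphi_X(m)$ be the best
constant in
\[
\Bigl\|\sum_{k=0}^{m-1}z^kx_k\Bigr\|_{L^2(\T;X)}
\leq\varphi_X(m)\Bigl(\sum_{k=0}^{m-1}\norm{x_k}^2\Bigr)^{1/2}.
\]
For real $t\geq1$ put $\varphi_X(t):=\varphi_X(\lfloor t\rfloor)$ and
\[
\Phi_X(t):=\prod_{j\geq2}\varphi_X\bigl(t^{2^{-j}}\bigr)^2.
\]
Since $\varphi_X(1)=1$, at most $\log_2\log_2t$ factors differ from $1$
when $t\geq4$.

\begin{thm}\label{thmFine}
For every $K>1$ there are $C,c,\kappa>0$ such that the following holds
for every Banach space $X$.
\begin{enumerate}[(i)]
\item If $T\in B(X)$ and $C_{SK}(T)\leq K$, then
$\norm{T^N}\leq C(\log N)^\kappa\,\Phi_X(N)$ for all $N\geq8$.
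\item There is $T\in B(\ell^2(X))$ with $C_{SK}(T)\leq K$ such that, for
all $N\geq8$,
\[
\norm{T^N}\geq c\max\left\{
\varphi_X(\sqrt N)^2,\
\frac{\Phi_X(N)^{1/4}}{(\log N)^\kappa},\
\frac{\Phi_X\bigl(N^{1/\log_2\log_2N}\bigr)}{(\log N)^\kappa}\right\}.
\]
\end{enumerate}
\end{thm}

The scheme of the upper bound, in which one passes from the scale $m$ to
the scale $m^2$ and finally pairs $T$ with $T^*$, goes back to
\cite{CCEL} and is used in \cite{AC,DLV,ArnoldPos}. We carry it out
without cutting Fourier series into intervals. The lower bound can be
seen as a vector-valued version of the weighted shifts of
\cite[Proposition 4.9]{CCEL}. Those shifts gain a constant factor each
time the scale is squared, whereas ours gain a value of $\varphi_X$.


\section{Preliminary estimates}

The circle carries its normalized Haar measure, and duality is bilinear.
Unless stated otherwise, $C$ and $c$ denote positive absolute constants
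in the proofs. We write $\varphi=\varphi_X$. This function is
nondecreasing, and $\varphi(km)\leq\sqrt k\,\varphi(m)$ for integers
$k,m\geq1$. In particular $\varphi(2t)\leq2\varphi(t)$ for real $t\geq1$.

We first compare $\varphi(m)$ with the norm $\norm{F_m}_X$ of the
discrete Fourier transform
\[
(F_mx)_k:=m^{-1/2}\sum_{j=0}^{m-1}e^{-2\pi ijk/m}x_j
\]
on $\ell^2_m(X)$. Comparisons of this kind are studied systematically in
\cite{PW}; we prove the one we need.

\begin{lemma}\label{lemDFT}
Let $m,n\geq1$ be integers.
\begin{enumerate}[(i)]
\item $\frac2\pi\norm{F_m}_X\leq\varphi_X(m)\leq\norm{F_m}_X$. Moreover
$\frac2\pi\varphi_X\leq\varphi_{X^*}\leq\frac\pi2\varphi_X$ and
$\varphi(mn)\leq C\varphi(m)\varphi(n)$.
\item The limit $\theta_X:=\lim_m\log\varphi(m)/\log m$ exists, and
$\varphi(m)\geq\frac2\pi m^{\theta_X}$.
\item There is an $X$-valued trigonometric polynomial $f$ of degree less
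than $m$ with $\norm f_{L^2}<1$ and
$\bigl(\sum_k\|\widehat f(k)\|^2\bigr)^{1/2}\geq c\,\varphi(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over rotations by $m$-th roots of unity gives
$\varphi_X(m)\leq\norm{F_m}_X$. Given $x\in\ell^2_m(X)$, let
$h(e^{2\pi i\xi}):=x_j$ for $\abs{\xi-j/m}<1/(2m)$. Then
$\norm h_{L^2}=m^{-1/2}\norm x$ and
$\widehat h(k)=\frac{\sin(\pi k/m)}{\pi k/m}\,m^{-1/2}(F_mx)_k$, so that
\begin{equation}\label{eqStep}
\Bigl(\sum_{-m/2<k\leq m/2}\|\widehat h(k)\|^2\Bigr)^{1/2}
\geq\frac2\pi\,m^{-1/2}\norm{F_mx}.
\end{equation}
We apply this in $X^*$. By duality, the left-hand side is then at most
$\varphi_X(m)\norm h_{L^2}$. As the matrix $F_m$ is symmetric,
$\norm{F_m}_{X^*}=\norm{F_m}_X$. This proves the first two assertions of
(i). The fast Fourier transform writes $F_{mn}$ as a product of
$F_m\otimes I$, $I\otimes F_n$, permutations and a unimodular diagonal
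matrix. Hence $\norm{F_{mn}}_X\leq\norm{F_m}_X\norm{F_n}_X$, which
completes (i).

Together with the monotonicity of $\varphi$, the last inequality gives
(ii), with $\theta_X=\inf_{m\geq2}\log\norm{F_m}_X/\log m$. For (iii),
take $x$ almost extremal for $F_m$ and normalize the Fej\'er mean of $h$
with multipliers $(1-\abs k/m)_+$. These are at least $1/2$ on the range
in \eqref{eqStep}.
\end{proof}

The number $\theta_X$ only involves intervals of frequencies, while
Fourier type involves arbitrary sets. We pass from the former to the
latter by a random dilation, a hashing device familiar from sparse
Fourier transform algorithms.

\begin{prop}\label{propIndex}
For every Banach space, $\theta_X=\frac1{p_X}-\frac12$.
\end{prop}

\begin{proof}
If $X$ has Fourier type $p$, H\"older's inequality gives
$\varphi(m)=O(m^{1/p-1/2})$. So $\theta_X\leq1/p_X-1/2$. Conversely,
assume that $\varphi(m)\leq Am^{1/p-1/2}$ for all $m$, where $1<p<2$. It
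suffices to show that $X$ has Fourier type $q$ for every $1<q<p$.

We work on $\R/\Z$, write $e(\xi)=e^{2\pi i\xi}$, and split the circle
into $m$ equal arcs $I$. If $G$ is a vector-valued trigonometric
polynomial of degree less than $m$, Bernstein's inequality in $L^2$ gives
\begin{equation}\label{eqSampling}
\sum_I\sup_I\norm G^2
\leq2m\norm G_{L^2}^2+\frac2m\norm{G'}_{L^2}^2\leq Cm\norm G_{L^2}^2.
\end{equation}
Let $f(\xi)=\sum_{k\in\Lambda}e(k\xi)x_k$, where $\Lambda\subset\Z$ has
$m$ elements, and let $h$ be a simple function with values in $X^*$. Let
$\xi,\alpha$ be independent and uniformly distributed, and put
\[
G(\eta):=\sum_{j=0}^{m-1}e(j\eta)h(\xi+j\alpha),
\qquad
n_I:=\sum_{k\in\Lambda,\ k\alpha\in I}\norm{x_k}.
\]
Then
\[
\int\pair fh
=\frac1m\E\sum_{j=0}^{m-1}\pair{f(\xi+j\alpha)}{h(\xi+j\alpha)}
=\frac1m\E\sum_{k\in\Lambda}e(k\xi)\pair{x_k}{G(k\alpha)}.
\]
For $k\neq l$, the points $k\alpha$ and $l\alpha$ lie in the same arc
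with probability at most $2/m$. Hence
$\E\sum_In_I^2\leq3\sum_k\norm{x_k}^2$. The Cauchy--Schwarz inequality
and \eqref{eqSampling} now yield
\begin{equation}\label{eqHash}
\Bigl|\int\pair fh\Bigr|
\leq Cm^{-1/2}\Bigl(\sum_k\norm{x_k}^2\Bigr)^{1/2}
\bigl(\E\norm G_{L^2}^2\bigr)^{1/2}.
\end{equation}
We use \eqref{eqHash} twice. First,
$\E\norm G_{L^2}^2\leq m\,\varphi_{X^*}(m)^2\norm h_{L^2}^2$, so
\begin{equation}\label{eqSparse}
\norm f_{L^2}\leq C\varphi_X(\abs\Lambda)
\Bigl(\sum_k\norm{x_k}^2\Bigr)^{1/2}.
\end{equation}
This holds for every finite $\Lambda$ and in every Banach space.

Second, assume that $\norm{x_k}\leq1$ and $\norm h\leq1_D$ for a
measurable set $D$ with $m\abs D\geq1$. The polynomial $G$ has at most
$\nu:=\#\{0\leq j<m:\xi+j\alpha\in D\}$ nonzero coefficients, so
\eqref{eqSparse} in $X^*$ gives $\norm G_{L^2}\leq CA\nu^{1/p}$. The
points $\xi+j\alpha$ are pairwise independent. Thus
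$\E\nu^2\leq2(m\abs D)^2$, and \eqref{eqHash} with Jensen's inequality
gives
\[
\int_D\norm f\leq CA\,(m\abs D)^{1/p}.
\]
This bound is trivial when $m\abs D<1$. Consequently, for any unit vectors
$u_k\in X$, the sublinear map
$(\lambda_k)\mapsto\norm{\sum_k\lambda_ke(k\,\cdot)u_k}$ is of restricted
weak type $(p,p')$ and of strong type $(1,\infty)$, with constants
independent of $(u_k)$. By the Marcinkiewicz interpolation theorem
\cite[Chapter V, Theorem 3.15]{SW}, it is bounded from $\ell^q$ to
$L^{q'}$, again uniformly. So $X$ has Fourier type $q$.
\end{proof}

Let $\pi_t(n):=e^{-t}t^n/n!$. By Stirling's formula,
\begin{equation}\label{eqPoisson}
\sup_n\pi_t(n)\leq\frac C{\sqrt t}\quad(t>0),
\qquad
\pi_N(N-n)\geq\frac c{\sqrt N}\quad(0\leq n\leq\sqrt N).
\end{equation}
For a vector-valued function $f$ on $\T$ put
$\norm f_A:=\sum_n\|\widehat f(n)\|$. The last lemma of this section says
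that a bounded polynomial becomes tame in this norm once it is localized
to a short arc.

\begin{lemma}\label{lemWiener}
Let $d\geq1$ and let $b$ be a vector-valued trigonometric polynomial of
degree at most $d$ with $\sup_{w\in\T}\norm{b(w)}\leq1$. Then
\begin{enumerate}[(i)]
\item $\norm{b(w)e^{zw-\abs z}}_A\leq C\bigl(1+d/\sqrt{\abs z}\bigr)$ for
$z\neq0$;
\item $\norm{b(w)(1-zw)^{-2}}_A\leq Cd/(1-\abs z)$ for
$\abs z\leq1-1/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=e^{i\xi}$, $\abs\xi\leq\pi$. Suppose that a smooth periodic
scalar function $G$ satisfies $\|G^{(k)}\|_{L^1}\leq MD^k$ for $k=0,1,2$,
where $D\geq d$. Bernstein's inequality for $b$ and two integrations by
parts give $\|\widehat{bG}(n)\|\leq CM\min\{1,D^2/n^2\}$. Hence
$\norm{bG}_A\leq CMD$.

By rotation we may assume that $z=t\geq0$. For (i), take
$G(\xi)=\exp\bigl(t(e^{i\xi}-1)-i\lfloor t\rfloor\xi\bigr)$; the extra
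character does not change the norm. For $t\leq1$ we can use $M=C$ and
$D=d$. For $t\geq1$ we have
$|G^{(k)}(\xi)|\leq C(\sqrt t+t\abs\xi)^ke^{-ct\xi^2}$, so we can use
$M=Ct^{-1/2}$ and $D=d+\sqrt t$. For (ii), take
$G(\xi)=(1-te^{i\xi})^{-2}$. Then
$|G^{(k)}(\xi)|\leq C(1-t+\abs\xi)^{-2-k}$, and we can use $M=C/(1-t)$
and $D=d$.
\end{proof}


\section{The proof of the main theorems}

\subsection{The bootstrap argument}

For a Kreiss bounded $T\in B(X)$ and real $m\geq1$, set
\[
a_T(m):=m^{-1/2}\sup_{\norm x\leq1}
\bigl\|(I-e^{-1/m}zT)^{-1}x\bigr\|_{L^2(\T;X)}.
\]
The Kreiss condition gives $a_T(m)\leq2\sqrt m\,C_K(T)$. By
subharmonicity, $\sqrt m\,a_T(m)$ is nondecreasing in $m$.

The hypothesis of the next lemma holds for every $k$, with
$K=C_{SK}(T)$, if $T$ is strongly Kreiss bounded. It also holds with
$K=1$ if $C_K(T)\leq e^{1/(8k^2)}$.

\begin{lemma}\label{lemBootstrap}
Let $k\geq16$ be an integer and $K\geq1$. Assume that
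\begin{equation}\label{eqHyp}
\norm{(\lambda I-T)^{-n}}\leq\frac{Ke^{n/(8k^2)}}{(\abs\lambda-1)^n},
\qquad\abs\lambda>1,\quad n\geq1.
\end{equation}
Then $a_T(km)\leq CK\varphi(k)\,a_T(m)$ for every real $m\geq k/2$.
\end{lemma}

\begin{proof}
Fix $x$ with $\norm x\leq1$. Put $\mu:=m/k$ and
\[
\mathcal R(s):=(I-e^{-s}T)^{-1},
\qquad
Q(s):=\bigl((1+\mu)I-\mu e^{-s}T\bigr)^{-1}.
\]
Let $\eta:=\operatorname{Re}s$ satisfy $\abs\eta\leq1/(4m)$, and put
$y:=\mu(1-e^{-\eta})$. Then $y\geq\mu\eta-\mu\eta^2$, and both
$\mu\eta^2$ and $y^2$ are at most $1/(8k^2)$. Hence
$\log(1+y)\geq y-y^2\geq\mu\eta-1/(4k^2)$. The number
$\lambda:=(1+1/\mu)e^s$ satisfies $\abs\lambda-1=e^\eta(1+y)/\mu>0$. So
$Q$ is holomorphic near the strip $\abs\eta\leq1/(4m)$, and there
\eqref{eqHyp} gives
\begin{equation}\label{eqQ}
\norm{Q(s)^n}\leq Ke^{n/(8k^2)}(1+y)^{-n}
\leq K\exp\Bigl(-n\mu\eta+\frac n{2k^2}\Bigr),\qquad n\geq0.
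\end{equation}

Define
\[
\Theta(s):=\mu\sum_{n=1}^kQ(s)^n,
\qquad
H_l(s):=e^{lms}Q(s)^{kl}\Theta(s)x,\quad l\geq0.
\]
Since $\mu(I-e^{-s}T)=Q(s)^{-1}-I$, we have
$\Theta(s)(I-e^{-s}T)=I-Q(s)^k$. With $\rho:=e^{-2/m}$, it follows that
\[
\Theta(s)=\bigl[\rho\,(I-Q(s)^k)+(1-\rho)\Theta(s)\bigr]\mathcal R(s+2/m).
\]
The bracket is a linear combination of $I,Q(s),\ldots,Q(s)^k$ whose
coefficients have absolute sum at most $4$. As $k\mu=m$, \eqref{eqQ}
gives $\norm{H_l(s)}\leq CKe^{l/(2k)}\norm{\mathcal R(s+2/m)x}$ in the
strip. Also $\eta+2/m\geq1/m$. Therefore, for complex $\sigma$ with
$\abs\sigma\leq1/(4m)$,
\begin{equation}\label{eqH}
\Bigl(\frac1{2\pi}\int_0^{2\pi}\norm{H_l(i\xi+\sigma)}^2d\xi\Bigr)^{1/2}
\leq CKe^{l/(2k)}\sqrt m\,a_T(m).
\end{equation}

On the line $\eta=1/(km)$ we have $\mu\eta=1/k^2$. By \eqref{eqQ}, the
series $\mu\sum_{n\geq1}Q(s)^n$ converges there, and its sum is
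$\mathcal R(s)$. Thus
\[
\mathcal R(s)x=\sum_{l\geq0}e^{-lms}H_l(s).
\]
Take $s=i\xi+v$, where $v:=1/(km)+iu/m$ and $\abs u\leq1/16$. Then
$\abs v\leq1/(8m)$. Cauchy's formula on the circle of radius $1/(4m)$
about $i\xi$ gives
\[
\mathcal R(i\xi+v)x
=\sum_{b\geq0}\int_\T\frac w{w-4mv}
\sum_{bk\leq l<(b+1)k}e^{-ilu}
\Bigl[e^{-l/k}e^{-ilm\xi}H_l\Bigl(i\xi+\frac w{4m}\Bigr)\Bigr]dw,
\]
where $dw$ is Haar measure. The kernel has modulus at most $2$, and the
terms in square brackets do not depend on $u$.

We now take the $L^2$-norm in $(\xi,u)\in[0,2\pi]\times[-1/16,1/16]$, for
the normalized measure. By periodicity in $\xi$, the left-hand side gives
$\|(I-e^{-1/(km)}zT)^{-1}x\|_{L^2}$. On the right we use Minkowski's
inequality, bound the kernel by $2$, enlarge the range of $u$ to
$[-\pi,\pi]$, and apply the definition of $\varphi(k)$ in the variable
$u$. By \eqref{eqH}, the $b$-th term contributes at most
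$CKe^{-b/2}\varphi(k)\sqrt{km}\,a_T(m)$. Summing over $b$ proves the
lemma.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thmFine}(i)]
For real $m\geq16$, Lemma \ref{lemBootstrap} with $k=\lceil m\rceil$
gives
\[
a_T(m^2)\leq\sqrt2\,a_T(km)\leq CK\varphi(m)\,a_T(m).
\]
We apply this to $m=N^{1/4},N^{1/8},\ldots$ as long as $m\geq16$. After
at most $\log_2\log_2N$ steps we reach a value $a_T(m)$ with $m<256$,
which is at most $32K$. Hence
\begin{equation}\label{eqIter}
a_T(\sqrt N)\leq32K\,(CK)^{\log_2\log_2N}\,\Phi_X(N)^{1/2}.
\end{equation}
By Lemma \ref{lemDFT}(i), the same bound holds for $T^*$ with a larger
$C$.

Let $\rho:=e^{-1/\sqrt N}$, and let $x\in X$ and $x^*\in X^*$ be unit
vectors. Comparing Fourier coefficients, we get
\[
c_N\pair{T^Nx}{x^*}
=\int_\T z^{-N}
\pair{e^{N(zT-I)}(I-\rho zT)^{-1}x}{(I-\rho zT^*)^{-1}x^*}dz,
\]
where $c_N:=\sum_{n=0}^N(n+1)\rho^n\pi_N(N-n)$. By \eqref{eqPoisson},
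$c_N\geq c\sqrt N$. By \eqref{eqSK}, the integral has modulus at most
$K\sqrt N\,a_T(\sqrt N)\,a_{T^*}(\sqrt N)$. Together with \eqref{eqIter},
this proves the assertion with $\kappa=2\log_2(CK)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmKreiss}(i)]
Let $k\geq16$ and assume that $C_K(T)\leq e^{1/(8k^2)}$. Lemma
\ref{lemBootstrap} gives $a_T(k^{j+1})\leq C\varphi(k)a_T(k^j)$ for
$j\geq1$, and likewise for $T^*$. Hence $a_T(N)$ and $a_{T^*}(N)$ are
$O(N^{\beta_k})$, where $\beta_k:=\log(C\varphi(k))/\log k$. With
$\rho:=e^{-1/N}$ we have
\[
\frac{N+1}e\pair{T^Nx}{x^*}
=\int_\T z^{-N}\pair{(I-\rho zT)^{-1}x}{(I-\rho zT^*)^{-1}x^*}dz.
\]
So $\norm{T^N}\leq e\,a_T(N)\,a_{T^*}(N)=O(N^{2\beta_k})$. By Proposition
\ref{propIndex}, $2\beta_k\to2/p_X-1$ as $k\to\infty$.
\end{proof}

\subsection{Vector-valued filters}

Let $Y$ be a Banach space and $1<r<\infty$. A \emph{filter of length $m$}
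is a family $(y_k,y_k^*)_{0\leq k<m}$ in $Y\times Y^*$ such that
$\pair{y_k}{y_l^*}=0$ for $k\neq l$ and whose \emph{gain}
$g:=\sum_k\pair{y_k}{y_k^*}$ is positive. We call it
\begin{align*}
&\text{an \emph{input $r$-filter} if}&
\sum_k\norm{y_k}^r&\leq1
\quad\text{and}\quad
\sup_{z\in\T}\Bigl\|\sum_kz^ky_k^*\Bigr\|\leq1,\\
&\text{an \emph{output $r$-filter} if}&
\sum_k\norm{y_k^*}^{r'}&\leq1
\quad\text{and}\quad
\sup_{z\in\T}\Bigl\|\sum_kz^ky_k\Bigr\|\leq1.
\end{align*}
The coefficients of a polynomial are bounded by its supremum. So
$g\leq m^{1/r'}$ in the first case and $g\leq m^{1/r}$ in the second.

\begin{lemma}\label{lemFilters}
For every $m\geq1$, the space $\ell^2(X)$ has input and output
$2$-filters of length $m$ with gain at least $c\,\varphi_X(m)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemDFT}(iii) with $\lceil m/2\rceil$ in place of $m$ and
multiply by a power of $z$. This gives $f(z)=\sum_{0\leq k<m}z^kx_k$ with
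$\norm f_{L^2}<1$ and $(\sum_k\norm{x_k}^2)^{1/2}\geq c\,\varphi(m)$.
Choose $x_k^*\in X^*$ with $\sum_k\norm{x_k^*}^2\leq1$ and
$\sum_k\pair{x_k}{x_k^*}\geq\frac c2\varphi(m)$. For $M\geq m$ and
$\omega:=e^{2\pi i/M}$, put
\[
y_k:=M^{-1/2}(\omega^{kl}x_k)_{0\leq l<M},
\qquad
y_k^*:=M^{-1/2}(\omega^{-kl}x_k^*)_{0\leq l<M}.
\]
This is a filter with gain $\sum_k\pair{x_k}{x_k^*}$, and
$\norm{y_k^*}=\norm{x_k^*}$. As $M\to\infty$, the quantity
$\|\sum_kz^ky_k\|^2=\frac1M\sum_l\|f(\omega^lz)\|^2$ tends to
$\norm f_{L^2}^2$, uniformly in $z\in\T$. So we have an output filter for
large $M$. Starting from a polynomial with values in $X^*$ gives an input
filter in the same way.
\end{proof}

Let $V:=\ell^r(\Z;Y)$. We denote by $S$ the right shift on either
$\ell^r(\Z)$ or $V$, and we put $P_z:=e^{zS-\abs z}$, which is a
contraction. A filter and a \emph{spacing} $s\in\{1,2,\ldots\}$ define
operators $W:\ell^r(\Z)\to V$ and $R:V\to\ell^r(\Z)$ by
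\[
Wh:=\sum_k(S^{ks}h)\otimes y_k,
\qquad
Rv:=\sum_kS^{-ks}\pair{v(\cdot)}{y_k^*}.
\]
They commute with $S$, and $RW=gI$.

\begin{lemma}\label{lemWR}
Let $\chi$ be multiplication by the indicator function of $s$ consecutive
integers, let $z\neq0$, and put $q:=ms/\sqrt{\abs z}$.
\begin{enumerate}[(i)]
\item For an input $r$-filter, $\norm{W\chi}\leq1$,
$\norm{RP_z}\leq C(1+q)$ and $g\norm{P_z\chi}\leq C(1+q)$.
\item For an output $r$-filter, $\norm{\chi R}\leq1$,
$\norm{P_zW}\leq C(1+q)$ and $g\norm{\chi P_z}\leq C(1+q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the sequences $S^{ks}\chi h$ have disjoint supports, which gives
the first bound. In (ii), the first bound follows from H\"older's
inequality and the same disjointness. The norm of a convolution is at
most the $A$-norm of its symbol, so the second bounds follow from Lemma
\ref{lemWiener}(i) with $d=ms$.

By \eqref{eqPoisson}, $P_z\chi$ has norm at most $1$ on $\ell^1$ and at
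most $Cs/\sqrt{\abs z}$ on $\ell^\infty$. Hence its norm on $\ell^r$ is
at most $C(s/\sqrt{\abs z})^{1/r'}$, and in case (i) we obtain
$g\norm{P_z\chi}\leq Cq^{1/r'}$. For $\chi P_z$ the roles of $\ell^1$ and
$\ell^\infty$ are exchanged, and in case (ii) we obtain
$g\norm{\chi P_z}\leq Cq^{1/r}$.
\end{proof}

One pair of filters is enough for the ordinary Kreiss condition.

\begin{prop}\label{propTwoBlock}
Let $K>1$ and $N\geq2$. Assume that $Y$ has input and output $r$-filters
of length $N$ with gains $g_-$ and $g_+$. Then there is
$T\in B(\ell^r(Y))$ with $C_K(T)\leq K$ and
$\norm{T^N}\geq c(K-1)g_-g_+$.
\end{prop}

\begin{proof}
Use spacing $1$, and put $B:=W_+R_-$ and $\varrho:=1-1/N$. The symbol of
$B$ is a $B(Y)$-valued trigonometric polynomial of degree less than $N$,
bounded by $1$. Since $(R_+BW_-\delta_0)(0)=g_-g_+$, the first bounds in
Lemma \ref{lemWR} give $\norm B\geq g_-g_+$. On $V\oplus_rV$, which is
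isometric to $\ell^r(Y)$, define
\[
T:=\varrho S\begin{pmatrix}I&0\\ \frac\varepsilon NB&I\end{pmatrix},
\qquad\text{so that}\qquad
T^N=\varrho^NS^N\begin{pmatrix}I&0\\ \varepsilon B&I\end{pmatrix}.
\]
Thus $\norm{T^N}\geq\varepsilon g_-g_+/4$. For $\abs z<1$, the diagonal
of $(I-zT)^{-1}$ has norm at most $1/(1-\abs z)$. The off-diagonal entry
is $\frac\varepsilon Nz\varrho SB(I-z\varrho S)^{-2}$, whose norm is at
most $C\varepsilon/(1-\abs z)$ by Lemma \ref{lemWiener}(ii). So
$C_K(T)\leq1+C\varepsilon$, and we take $\varepsilon:=(K-1)/C$.
\end{proof}

\subsection{A cascade of shifts}

We now place filters in series, at scales which are at least squared from
one filter to the next. Their gains multiply in $T^N$, but the
exponentials $e^{zT}$ do not detect them.

\begin{prop}\label{propCascade}
For every $K>1$ there is $\gamma\in(0,1)$ with the following property.
Let $m_1,\ldots,m_J\geq2$ and $N$ be integers such that
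\begin{equation}\label{eqBudget}
2\prod_{j=1}^Jm_j^{2^j}\leq N.
\end{equation}
Assume that, for each $j$, the space $Y$ has an input $r$-filter and an
output $r$-filter of length $m_j$, with gains $g_{-j}$ and $g_j$
respectively. Then there is $T\in B(\ell^r(Y))$ with $C_{SK}(T)\leq K$
and
\[
\norm{T^N}\geq\prod_{j=1}^J\gamma\,g_{-j}\,g_j.
\]
If $Y$ is a Banach lattice and the filters consist of positive elements,
then $T$ can be chosen positive.
\end{prop}

\begin{proof}
\emph{Step 1: the operator.}
Put $L_{J+1}:=1$ and $L_j:=(m_jL_{j+1})^2$. Then $L_j\geq4L_{j+1}$, and
\eqref{eqBudget} says that $2L_1\leq N$. Let $W_{-j},R_{-j}$ and
$W_j,R_j$ be the operators of the $j$-th input and output filters, with
spacing $L_{j+1}$. Let $W_0,R_0$ come from a filter of length one with
$\norm{y_0}=\norm{y_0^*}=g_0=1$, chosen positive in the lattice case. Put
$\varrho_{\pm j}:=1-1/L_j$ and $\varrho_0:=1$. For $1\leq j\leq J$, set
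\[
\chi_{-j}:=1_{[0,L_j)},
\qquad
\chi_{j-1}:=1_{[N-L_j,N)},
\qquad
\lambda_{-j}:=\lambda_{j-1}:=L_j.
\]
The $\ell^r$-sum of $2J+1$ copies of $V$, indexed by $-J\leq i\leq J$, is
isometric to $\ell^r(Y)$. On it we define
\[
(Tv)_i:=\varrho_iSv_i
+\frac\varepsilon{\lambda_{i-1}}\,SW_i\chi_{i-1}R_{i-1}v_{i-1},
\]
where the second term is omitted for $i=-J$. In the lattice case $T$ is
positive.

\smallskip
\emph{Step 2: the strong Kreiss condition.}
Let $z=t\zeta$ with $t>0$ and $\zeta\in\T$, and put
\[
E_k(\tau):=e^{\tau(\zeta\varrho_kS-I)}
=e^{-(1-\varrho_k)\tau}P_{\varrho_k\tau\zeta},\qquad\tau>0.
\]
The block matrix of $e^{-t}e^{zT}$ is lower triangular, and its diagonal
entries $E_k(t)$ are contractions. Let $h<i$. By Duhamel's formula and
$\chi_k^2=\chi_k$, the entry $(i,h)$ equals
\begin{equation}\label{eqDuhamel}
\prod_{k=h}^{i-1}\frac{\varepsilon\zeta}{\lambda_k}
\int_{\substack{\tau_h,\ldots,\tau_i>0\\ \tau_h+\cdots+\tau_i=t}}
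A_i(\tau_i)\cdots A_h(\tau_h).
\end{equation}
Here one integrates with respect to Lebesgue measure in any $i-h$ of the
variables, and
\begin{align*}
A_h(\tau)&:=\chi_hR_hE_h(\tau),\\
A_k(\tau)&:=\chi_kR_kE_k(\tau)SW_k\chi_{k-1}
=g_k\,\chi_kE_k(\tau)S\chi_{k-1},\qquad h<k<i,\\
A_i(\tau)&:=E_i(\tau)SW_i\chi_{i-1}.
\end{align*}

Let $k_0$ be the integer in $[h,i]$ closest to $0$. We claim that
$\norm{A_{k_0}(\tau)}\leq1$. This is clear if $k_0=0$. If $k_0<0$, then
$k_0=i$ and $\norm{W_i\chi_{i-1}}\leq1$, because the window $\chi_{i-1}$
has length $L_{\abs i+1}$, the spacing of $W_i$. If $k_0>0$, then $k_0=h$
and $\norm{\chi_hR_h}\leq1$ for the same reason.

Now let $k\neq k_0$ and $j:=\abs k$. If $k<k_0$, then $k$ is negative and
$k\neq i$, so Lemma \ref{lemWR}(i) applies to $A_k$. If $k>k_0$, then $k$
is positive and $k\neq h$, so Lemma \ref{lemWR}(ii) applies. Since
$m_jL_{j+1}=\sqrt{L_j}$ and $\varrho_k\geq3/4$, in both cases
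\[
\norm{A_k(\tau)}\leq Ce^{-\tau/L_j}\Bigl(1+\sqrt{L_j/\tau}\Bigr),
\qquad\text{hence}\qquad
\int_0^\infty\norm{A_k(\tau)}d\tau\leq CL_{\abs k}.
\]
The numbers $\lambda_h,\ldots,\lambda_{i-1}$ are exactly the numbers
$L_{\abs k}$ with $h\leq k\leq i$ and $k\neq k_0$. Integrating in the
variables $\tau_k$, $k\neq k_0$, we see that \eqref{eqDuhamel} has norm
at most $(C\varepsilon)^{i-h}$. Summing over the diagonals of the block
matrix and using \eqref{eqSK}, we obtain
\[
C_{SK}(T)\leq\sum_{n\geq0}(C\varepsilon)^n=K
\qquad\text{for }\varepsilon:=\frac{1-1/K}C.
\]

\smallskip
\emph{Step 3: the $N$-th power.}
Let $v_{-J}:=W_{-J}\delta_0$ and $v_i:=0$ for $i>-J$. By Lemma
\ref{lemWR}, both the vector $v$ and the functional
$v'\mapsto(R_Jv'_J)(N)$ have norm at most $1$. Expand $T^N$, and let
$n_i$ be the number of steps made before the passage from level $i$ to
level $i+1$. Since $R_kW_k=g_kI$, we get
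\[
\bigl(R_J(T^Nv)_J\bigr)(N)
=\prod_{k=-J}^Jg_k
\sum_{0\leq n_{-J}<\cdots<n_{J-1}<N}\
\prod_{i=-J}^{J-1}\frac{\varepsilon\chi_i(n_i)}{\lambda_i}
\prod_{k=-J}^J\varrho_k^{d_k},
\]
where $d_k$ is the number of steps which stay at level $k$. All terms are
nonnegative. We keep those for which
\[
L_j/2\leq n_{-j}<L_j
\quad\text{and}\quad
N-L_j\leq n_{j-1}<N-L_j/2,
\qquad1\leq j\leq J.
\]
These ranges are disjoint and in the right order, because
$L_j\geq4L_{j+1}$ and $2L_1\leq N$. Each contains at least $L_j/3$
integers. For the terms kept we have $d_{\pm j}\leq L_j$, so that
$\varrho_{\pm j}^{d_{\pm j}}\geq1/4$. This gives the assertion with
$\gamma:=(\varepsilon/12)^2$.
\end{proof}

\subsection{Conclusion}

Countably many operators on $\ell^r(Y)$ whose Kreiss (or strong Kreiss)
constants are at most $K$ are uniformly bounded, by Cauchy's formula.
Their direct sum acts on a space isometric to $\ell^r(Y)$ and again has
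constant at most $K$. We always include the identity among the summands,
so that $\norm{T^N}\geq1$ for all $N$.

\begin{proof}[Proof of Theorem \ref{thmFine}(ii)]
Apply Proposition \ref{propCascade} with $r=2$, $Y=\ell^2(X)$ and the
filters of Lemma \ref{lemFilters}. Let $T$ be the direct sum of the
resulting operators over all $(m_1,\ldots,m_J,N)$ satisfying
\eqref{eqBudget}. For some $\gamma'\in(0,1)$ depending only on $K$,
\begin{equation}\label{eqLower}
\norm{T^N}\geq\prod_{j=1}^J\gamma'\varphi(m_j)^2
\qquad\text{whenever \eqref{eqBudget} holds.}
\end{equation}
Taking $J=1$ and $m_1=\lfloor\sqrt{N/2}\rfloor$ gives the first bound.

For the other two, we choose a decreasing sequence $t_j\geq1$ and use
$m_j=\lfloor t_j\rfloor$ for the $J$ indices with $t_j\geq2$. In both
cases we shall have $J\leq\log_2\log_2N$ and
$\prod_{j\leq J}t_j^{2^j}\leq\sqrt N$. So \eqref{eqBudget} holds and
$\gamma'^J$ is at least a fixed negative power of $\log N$, up to a
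constant.

First take $t_j:=N^{2^{-2j-1}}$. Then $\Pi:=\prod_j\varphi(t_j)^2$ is the
product of the factors of $\Phi_X(N)$ with odd index. Each factor with
even index at least $4$ is bounded by the preceding one, and
$\varphi(N^{1/4})\leq C\varphi(N^{1/8})^2$ by Lemma \ref{lemDFT}(i).
Hence $\Phi_X(N)\leq C\Pi^4$, which gives the second bound.

Finally take $t_j:=M^{2^{-j-1}}$ with $M:=N^{1/\log_2\log_2N}$. Then
$\prod_{j\leq J}t_j^{2^j}=M^{J/2}\leq\sqrt N$ and
$\prod_j\varphi(t_j)^2=\Phi_X(M)$, which gives the third bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmKreiss}(ii)]
If $X$ has Fourier type $p$ with constant $A\geq1$, then
$\varphi(t)\leq At^{1/p-1/2}$. Since $2\sum_{j\geq2}2^{-j}=1$, we get
$\Phi_X(N)\leq A^{2\log_2\log_2N}N^{1/p-1/2}$. So Theorem
\ref{thmMain}(i) follows from Theorem \ref{thmFine}(i).

By Lemma \ref{lemDFT}(ii) and Proposition \ref{propIndex},
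$\varphi(t)\geq ct^{1/p_X-1/2}$. Theorem \ref{thmMain}(ii) thus follows
from the first bound in Theorem \ref{thmFine}(ii). Theorem
\ref{thmKreiss}(ii) follows from Lemma \ref{lemFilters} and Proposition
\ref{propTwoBlock} by taking the direct sum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmChar}]
(i) If $X$ is isomorphic to a Hilbert space, then so is $\ell^2(X)$, and
\eqref{eqLog} is \cite[Theorem 4.5]{CCEL}. Otherwise $X$ does not have
Fourier type $2$, by Kwapie\'n's theorem \cite{Kwapien}, so $\varphi$ is
unbounded. Fix $m\geq2$ and take all $m_j$ equal to $m$ in
\eqref{eqLower}. Condition \eqref{eqBudget} allows
$J=\log_2\log N+O_m(1)$, so for large $N$
\[
\norm{T^N}\geq c_m(\log N)^{\log_2(\gamma'\varphi(m)^2)}
\]
with $c_m>0$. As $m$ is arbitrary, $T$ fails \eqref{eqLog}.

(ii) If $E$ is lattice isomorphic to an $L^p$-space, then so is
$\ell^p(E)$, and \eqref{eqLog} is \cite[Theorem 1.1]{ArnoldPos}. That
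theorem is stated for $\sigma$-finite measures, with constants depending
only on $p$ and $C_{SK}(T)$. The general case follows by restricting $T$
to the band generated by the orbit of a positive vector.

For the converse, let $u(m),v(m)\geq1$ be the best constants in
\[
v(m)^{-1}\Bigl(\sum_k\norm{x_k}^p\Bigr)^{1/p}
\leq\Bigl\|\sum_kx_k\Bigr\|
\leq u(m)\Bigl(\sum_k\norm{x_k}^p\Bigr)^{1/p}
\]
for $m$ pairwise disjoint vectors $x_k\geq0$ in $E$. If $u$ and $v$ are
both bounded, then $E$ is lattice isomorphic to an $L^p$-space
\cite[Theorem 1.b.12]{LT}. So assume that $uv$ is unbounded.

Given such vectors $x_k$ and a positive functional $x^*$, the formula
$\langle x,x^*_{[k]}\rangle:=\sup_n\pair{x\wedge nx_k}{x^*}$, $x\geq0$,
defines positive functionals $x^*_{[k]}$. They satisfy
\[
\sum_kx^*_{[k]}\leq x^*,
\qquad
\langle x_l,x^*_{[k]}\rangle=\delta_{kl}\pair{x_k}{x^*}.
\]
Choose first $(x_k)$ with $\sum_k\norm{x_k}^p=1$ and
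$\norm{\sum_kx_k}\geq u(m)/2$, and let $x^*\geq0$ be a norming functional
of $\sum_kx_k$. Then $(x_k,x^*_{[k]})$ is a positive input $p$-filter
with gain at least $u(m)/2$.

Choose next $(x_k)$ with $\norm{\sum_kx_k}=1$ and
$(\sum_k\norm{x_k}^p)^{1/p}\geq v(m)/2$. Let $x_k^*\geq0$ be a norming
functional of $x_k$, and pick $c_k\geq0$ with $\sum_kc_k^{p'}=1$ and
$\sum_kc_k\norm{x_k}\geq v(m)/2$. Then $(x_k,c_k(x_k^*)_{[k]})$ is a
positive output $p$-filter with gain at least $v(m)/2$.

Apply Proposition \ref{propCascade} with $Y=E$, $r=p$ and all $m_j$ equal
to $m$, and take the direct sum over $m$, $J$ and $N$. We obtain a
positive strongly Kreiss bounded operator $T$ on $\ell^p(E)$ such that,
for every $m\geq2$ and all large $N$,
\[
\norm{T^N}\geq c_m(\log N)^{\log_2(\gamma u(m)v(m)/4)}.
\]
Hence $T$ fails \eqref{eqLog}.
\end{proof}


\section{Remarks}

\begin{remark}[A jump at Kreiss constant $1$ on $L^p$]
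For $X=L^p(\T)$, $1<p<\infty$, we have $p_X=\min\{p,p'\}$, and the lower
bound of Theorem \ref{thmKreiss} is attained on $L^p$ itself. Indeed, let
$p<2$ and $r=p$. The Dirichlet kernel of length $m$ has $L^p$-norm
$O(m^{1/p'})$. So for a small $c_p>0$ the functions
\[
y_k(w):=c_p\,m^{-1/p'}w^k,
\qquad
y_k^*(w):=m^{-1/p'}w^{-k}
\]
form an output $p$-filter with gain $c_p\,m^{2/p-1}$. Input filters with
gain $1$ exist in every space, so Proposition \ref{propTwoBlock} applies.
For $p>2$ one takes adjoints.

Thus every Kreiss constant $K>1$ allows growth of order
$N^{\abs{1-2/p}}$ on $L^p$, and this exponent is optimal in the limit
$K\downarrow1$. On the other hand, $C_K(T)=1$ implies $C_{SK}(T)=1$, and
then the exponent is at most $\abs{1/2-1/p}$. For $p\neq2$ the optimal
exponent is therefore discontinuous at $K=1$.
\end{remark}

\begin{remark}[Intermediate rates]
Theorem \ref{thmFine} determines the logarithm of the worst growth
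asymptotically when $p_X<2$, and also when $\varphi_X$ behaves like a
power of the logarithm. For example, let $X$ be the $\ell^2$-sum of the
spaces $\ell^{p_n}_n$, $n\geq16$, where $n^{1/p_n-1/2}=\log n$. For
$m\geq16$,
\[
\varphi_X(m)=\sup_n\min\{m,n\}^{1/p_n-1/2}=\log m.
\]
The upper bound and the third lower bound in Theorem \ref{thmFine} show
that the worst growth of a strongly Kreiss bounded operator on
$\ell^2(X)$ is
\[
\exp\Bigl((1+o(1))\frac{(\log\log N)^2}{\log2}\Bigr).
\]
\end{remark}

\begin{remark}[Scope of the results]
The upper bounds hold on $X$ itself, with no assumption of UMD or
reflexivity. The lower bounds hold on $\ell^2(X)$, and so on every space
containing a complemented copy of it, such as $L^2(0,1;X)$. We do not
determine the growth on an individual space $X$ without such a copy. Even
the existence of a strongly Kreiss bounded operator which is not power
bounded, on every infinite-dimensional space, is posed as a problem in
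\cite[Section 6]{CCEL}. Theorem \ref{thmKreiss} also leaves aside the
exact exponent for a fixed Kreiss constant $K>1$.
\end{remark}


\end{document}
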